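\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\MI}{\mathcal I}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\K}{\mathsf K}
\newcommand{\gv}{\bar v}
\newcommand{\uv}{\underline v}
\newcommand{\capa}{\mathrm{cap}}

\title{\bf Robust Predictions under Rational Inattention:\\ General Games and Standard Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denti and Ravid (2023) characterize the outcomes and payoffs that rational inattention can generate in a finite game, allowing any cost that increases in the Blackwell order. I extend their characterization to games with arbitrary standard Borel states and actions, and with payoffs that may be discontinuous and unbounded. Posterior-separable costs suffice, except possibly at a player's lowest payoff, for which I give the exact condition. In finite games I also determine the outcomes generated by Shannon's mutual information when players' sources of information are unknown: the only new restriction is a rectangular support. Concave transformations of mutual information deliver the whole range of payoffs, while linear ones do not. In generic finite games, textbook costs generate the entire relative interior of the set of Bayes correlated equilibria.
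\end{abstract}

\section{Introduction}

A model of rational inattention (Sims, 2003) combines a game with a technology that specifies what players can learn and at what price. The game is usually much better understood than the technology. Denti and Ravid (2023), henceforth DR, ask which predictions survive ignorance of the technology, and their Theorem~1 gives the answer for finite games. A distribution of actions and states can arise if and only if it is a Bayes correlated equilibrium (BCE) that is \emph{separated}: actions that come with different beliefs have no best response in common. A player's net payoff can be anything from her \emph{uninformed value} up to, but excluding, her \emph{gross value}.

Two features limit this result. First, finiteness excludes auctions, price competition and linear-quadratic games. Second, all that is asked of costs is that they be monotone. Applications use posterior-separable costs, most often mutual information, and one would like to know how much sharper predictions become under these assumptions. This paper addresses both points.

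\begin{example}\label{ex}
Ann and Bob forecast the toss of a fair coin. Each earns $1$ for being right, and another $1$ for agreeing with the other. For $t\in(1/2,1]$, let $p^t$ be the outcome in which, given the toss, the forecasts are independent and each is right with probability $t$. This is a separated BCE. The gross value is $t+t^2+(1-t)^2$, and the uninformed value is $1$. By DR's theorem, $p^{3/4}$ is consistent with every net payoff in $[1,11/8)$, and $p^1$ with every net payoff in $[1,2)$.

Now let Ann also have the option of abstaining for a sure payment, which she can set at any level strictly below $2$. In $p^1$, each of her forecasts remains the unique best response to its belief. Yet no rationally inattentive Ann would pay to learn the toss, since she can come arbitrarily close to $2$ for free. So DR's condition, read literally, is not sufficient in infinite games.
\end{example}

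Theorem~\ref{thm:general} characterizes outcomes and payoffs in all games with standard Borel states and actions, subject only to an integrability condition on the outcome. Separation must be amended in two ways. It must exclude common \emph{approximate} best responses, and it must hold for all pairs of actions outside a single null set. The theorem also strengthens DR's conclusion, even in finite games. Every feasible outcome can be generated with posterior-separable costs and no constraint on experiments. So can every feasible payoff, except that the uninformed value is attainable only if the prior is itself separated from the beliefs the player acquires.

Theorem~\ref{thm:entropy} fixes the functional form. In a finite game, suppose costs are proportional to mutual information, and the analyst knows neither the constant of proportionality nor the sources to which players have access. Then the attainable outcomes are exactly the separated BCEs in which every combination of played actions occurs in every state. The full range of payoffs is attainable under concave transformations of mutual information. Proposition~\ref{pro:half} shows that the transformation cannot be dispensed with.

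\addtocounter{example}{-1}
\begin{example}[Continued]
Return to the game without abstention. Under posterior-separable costs, the payoffs consistent with $p^{3/4}$ are exactly those in $(1,11/8)$. Under mutual information, $p^1$ is impossible, while $p^{3/4}$ is possible but leaves each player at least $19/16$. Under concave transformations of mutual information, $p^{3/4}$ is again consistent with all of $[1,11/8)$.
\end{example}

Finally, Theorem~\ref{thm:generic} shows that in generic finite games every outcome in the relative interior of the BCE set meets the conditions of Theorem~\ref{thm:entropy}. Each such outcome can also be generated with no constraint on sources, using either neighborhood-based or log-likelihood ratio costs.

\paragraph{Related literature.}
The framework, the separation constraint, the two payoff bounds and the device of pooling actions that induce the same belief are taken from DR.\footnote{The paper has since circulated under a new title (Denti and Ravid, 2025), with an abstract that reports the same characterization. I have not seen the full text of that version. All comparisons refer to the arXiv version.} They credit separation to Denti (2021) and build on Bergemann and Morris (2016). Lipnowski and Ravid (2022) study the complementary single-agent question, in which the cost is known and payoffs vary. The behavior implied by mutual information when all experiments are feasible is studied by Mat\v{e}jka and McKay (2015) for one agent, and by Denti (2023) and H\'ebert and La'O (2023) in games.

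I verify optimality by the familiar tangency argument for posterior-separable costs (Kamenica and Gentzkow, 2011; Caplin, Dean and Leahy, 2022). The null set in the separation constraint comes from a theorem of Kellerer (1984). The analysis of generic games uses the dual vectors of Nau and McCardle (1990) and Myerson (1997), whose generic properties in two-player games are studied by Viossat (2010). For complete-information games, Draisma, Hoyer and Portakal (2026) show that the correlated equilibrium polytope of a generic game is either a point or full-dimensional on a subgame. Proposition~\ref{pro:dichotomy} below is a counterpart for games with payoff uncertainty, and its one-state case is essentially their result.

\section{Setup}

I use DR's model without its finiteness assumptions. All spaces are standard Borel, and $\Delta(X)$ is the set of probability measures on $X$.

\paragraph{Base Game.}
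A \textbf{base game} has a finite set of players $I$, a state space $\Theta$ with prior $\pi$, action spaces $A_i$, and Borel payoffs $u_i:A\times\Theta\to\R$, where $A=\prod_iA_i$. It is \textbf{finite} if $\Theta$ and $A$ are finite and $\pi$ has full support. I write $y_i=(a_{-i},\theta)$ for the variable that player $i$ would like to know.

\paragraph{Information Technologies.}
A \textbf{technology} specifies a space $Z$ and a prior $\rho$ on $\Omega=Z\times\Theta$ whose marginal on $\Theta$ is $\pi$. An \textbf{experiment} $\xi$ is a Markov kernel from $\Omega$ to a signal space, which can always be embedded in $[0,1]$. The posterior on $\Omega$ after signal $x$ is $\mu_x$. The technology also gives each player a set $\mathcal E_i$ of feasible experiments and a cost $C_i:\mathcal E_i\to\R_+$, with at least one experiment free.

\paragraph{Information Acquisition Games.}
Each player covertly chooses an experiment and an action plan, that is, a kernel from signals to actions. Signals are private, and independent given $\omega\in\Omega$. A player maximizes the expectation of $u_i$ minus $C_i$. As in DR, the solution concept is Nash equilibrium without randomization over experiments.

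\paragraph{Equilibrium Predictions.}
The \textbf{outcome} $p$ of an equilibrium is the law of $(a,\theta)$, and its \textbf{value} $v\in\R^I$ lists the net payoffs. A technology \textbf{induces} $(p,v)$ if it has an equilibrium with this outcome and value.

An outcome is \textbf{integrable} if, for each $i$, the payoff $u_i$ is $p$-integrable and there is a $p$-integrable Borel function $m_i$ with $u_i(b,y_i)\le m_i(y_i)$ for all $b\in A_i$ and all $y_i$. This makes the payoff from every deviation well defined. It always holds when payoffs are bounded. It also holds for square-integrable outcomes of linear-quadratic games in which payoffs are strictly concave in the own action.

\paragraph{Rational Inattention.}
Write $\xi\succsim\xi'$ if $\xi'$ coincides $\rho$-almost everywhere with a garbling of $\xi$, and $\xi\succ\xi'$ if in addition $\xi'\not\succsim\xi$. A \textbf{rational-inattention technology} has two properties. Each $\mathcal E_i$ is \textbf{flexible}: it contains $\xi'$ whenever it contains some $\xi\succsim\xi'$. And each $C_i$ is \textbf{monotone}: it increases weakly in $\succsim$ and strictly in $\succ$. Uninformative experiments are then feasible and free.

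A rational-inattention technology is \textbf{posterior separable} if all experiments are feasible and
\[
C_i(\xi)=\E[c_i(\mu_x)]-c_i(\rho)
\]
for some universally measurable $c_i:\Delta(\Omega)\to[-\infty,\infty)$.

\section{A Characterization for General Games}

Fix an integrable outcome $p$. Let $p_{-i}$ be the law of $y_i$, and $p_{a_i}$ its conditional law given $a_i$. For a belief $\beta$ about $y_i$ under which $m_i$ is integrable, put
\[
U_i(b,\beta)=\int u_i(b,y_i)\,d\beta,\qquad V_i(\beta)=\sup_{b\in A_i}U_i(b,\beta).
\]
The \textbf{gross value} is $\gv_i(p)=\int u_i\,dp$, and the \textbf{uninformed value} is $\uv_i(p)=V_i(p_{-i})$. The outcome is a \textbf{BCE} if $U_i(a_i,p_{a_i})=V_i(p_{a_i})$ almost surely, for every $i$.

Two beliefs at which $V_i$ is finite are \textbf{apart} if pooling them is costly, meaning that
\begin{align*}
\Gamma_i(\beta,\beta')&:=V_i(\beta)+V_i(\beta')-2V_i\big(\tfrac12\beta+\tfrac12\beta'\big)\\
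&\phantom{:}=\inf_{b\in A_i}\big\{V_i(\beta)-U_i(b,\beta)+V_i(\beta')-U_i(b,\beta')\big\}
\end{align*}
is strictly positive. A BCE is \textbf{separated} if each player has a Borel set $A_i^0\subseteq A_i$ of probability one such that, for all $a_i,b_i\in A_i^0$,
\[
p_{a_i}\ne p_{b_i}\quad\text{implies that}\quad p_{a_i}\text{ and }p_{b_i}\text{ are apart}.
\]
If $A_i$ is compact and $u_i$ is upper semicontinuous in $a_i$, the infimum above is attained. Beliefs are then apart exactly when they have no common best response. In finite games the definition is therefore DR's.

\begin{theorem}\label{thm:general}
Fix a base game, an integrable outcome $p$, and $v\in\R^I$.
\begin{enumerate}[(a)]
\item Some rational-inattention technology induces $(p,v)$ if and only if
\begin{enumerate}[(i)]
\item $p$ is a separated BCE, and
\item for each $i$, either $\uv_i(p)\le v_i<\gv_i(p)$ or $\uv_i(p)=v_i=\gv_i(p)$.
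\end{enumerate}
\item Some posterior-separable technology induces $(p,v)$ if and only if, in addition,
\begin{enumerate}
\item[(iii)] for each $i$ with $v_i=\uv_i(p)$, and almost every $a_i$ with $p_{a_i}\neq p_{-i}$, the beliefs $p_{a_i}$ and $p_{-i}$ are apart.
\end{enumerate}
\end{enumerate}
If the game is finite, $Z$ can be taken finite, and each $c_i$ in (b) continuous and strictly convex.
\end{theorem}

Thus posterior separability has no implications for behavior. Its only implication for welfare concerns one endpoint of each player's interval. That implication does bind. A player with two actions who acquires useful information always violates (iii) at $v_i=\uv_i(p)$, because an action that is optimal at the prior is also optimal at one of her two beliefs.

I first discuss necessity. With finitely many signals, a player would merge any two signals whose beliefs differ but are not apart. With a continuum of signals, merging one pair saves nothing. Nor is it enough that almost every pair be apart. To see this, let $\theta$ be uniform on $[-1,1]$, let $u(a,\theta)=-(|a|-|\theta|)^2$, and let $a=\theta$. Two independent draws of the belief are almost surely apart, yet the agent would merge each $a$ with $-a$. Kellerer's theorem supplies the right alternative: either all offending pairs meet one null set, or a positive mass of signals can be matched along offending pairs and merged.

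For (iii), note that a player who earns her uninformed value is indifferent to not learning. Under posterior separability she is then also willing to learn with probability one half. That experiment must be separated too, and the prior is one of its posteriors.

For sufficiency, I let $z_i$ encode player $i$'s belief, and construct a strictly convex $c_i$ that lies above her value function and touches it at her equilibrium posteriors. Her net payoff is then $c_i(\rho)$. The difficulty is that there may be a continuum of posteriors, with no uniform lower bound on how far apart they are. I handle it by taking a harmonic mean of the loss from pooling and a strictly concave index of uncertainty. The weight on the index moves $c_i(\rho)$ across the open interval of values. The lower endpoint needs a separate construction.

\section{Entropy Costs}\label{sec:entropy}

From now on the game is finite. Let $\MI(\xi)=\E[\KL(\mu_x\|\rho)]$ be the mutual information between the signal and $\omega$, where $\KL$ is the Kullback--Leibler divergence. A rational-inattention technology is \textbf{entropic} if $\MI$ is finite on each $\mathcal E_i$ and $C_i=h_i\circ\MI$, with $h_i$ continuous, concave, strictly increasing and $h_i(0)=0$. It is a \textbf{Shannon} technology if each $h_i$ is linear. The feasible sets are still only required to be flexible. For instance, a player may be restricted to garblings of one source.

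An outcome is \textbf{rectangular} if $p(a,\theta)>0$ for all $\theta$ and all profiles $a$ such that every $a_i$ has positive probability.

\begin{theorem}\label{thm:entropy}
Fix a finite base game.
\begin{enumerate}[(a)]
\item An outcome is induced by some Shannon technology if and only if it is a rectangular separated BCE.
\item A pair $(p,v)$ is induced by some entropic technology if and only if $p$ is rectangular and conditions (i) and (ii) of Theorem~\ref{thm:general} hold.
\end{enumerate}
In both parts, $Z$ can be taken finite and $\mathcal E_i$ equal to the set of garblings of one experiment with finitely many signals.
\end{theorem}

Rectangularity is necessary because ruling out a state has infinite marginal entropy cost. Conversely, a rectangular outcome can be generated by sources that are slightly noisy in every state. The marginal cost of attending fully to such a source is finite, and separation makes the marginal benefit positive. A low enough price of attention then does the job.

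The strongest statement one might hope for is that Shannon technologies already deliver all the values in (b). This is false.

\begin{proposition}\label{pro:half}
Suppose a Shannon technology induces $(p,v)$. If player $i$ takes two actions, each with probability $1/2$, and both are best responses to $p_{-i}$, then
\[
v_i\ge\tfrac12\uv_i(p)+\tfrac12\gv_i(p).
\]
\end{proposition}

Such a player spends at most half of the value of her information on acquiring it. This gives the bound $19/16$ in Example~\ref{ex}.

\section{Generic Environments}\label{sec:generic}

Fix finite $I$, $A$ and $\Theta$, and a full-support prior. As in DR, a statement holds for \textbf{generic} $u$ if it fails only within a closed Lebesgue-null set of payoff profiles. DR's Theorem~2 says that separated BCEs are generically dense in the BCE set. I now ask whether standard costs do as well.

One may also object that Theorem~\ref{thm:entropy} relies on restricted sources. Under mutual information some restriction is needed: a lone forecaster of a fair coin who can run any experiment errs equally often in both states (Mat\v{e}jka and McKay, 2015). Two other standard costs need no restriction. Let $Z=\prod_iZ_i$ be finite, let $\rho$ have full support, and let $\kappa,\lambda>0$. Consider
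\begin{align}
C_i(\xi)&=\kappa\,\MI(\xi)+\lambda\,\MI(\xi\mid z_i),\label{eq:N}\\
C_i(\xi)&=\kappa\sum_{\omega,\omega'}\KL(\xi_\omega\|\xi_{\omega'})+\lambda\sum_{\omega,\omega':\,z_i=z_i'}\KL(\xi_\omega\|\xi_{\omega'}).\label{eq:L}
\end{align}
Here $\MI(\xi\mid z_i)$ is mutual information conditional on $z_i$, and $\xi_\omega$ is the law of the signal in state $\omega$. The first is a neighborhood-based cost (H\'ebert and Woodford, 2021). The second is a log-likelihood ratio cost (Pomatto, Strack and Tamuz, 2023). I call a technology \textbf{unrestricted} if every experiment of finite cost is feasible. Both costs are monotone, by the data-processing inequality and its equality case.

\begin{theorem}\label{thm:generic}
For generic $u$, every outcome $p$ in the relative interior of the BCE set has the following properties.
\begin{enumerate}[(a)]
\item It is rectangular and separated. Hence a Shannon technology induces $p$, and entropic technologies induce $(p,v)$ for every $v$ satisfying (ii).
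\item It is induced by an unrestricted technology with costs \eqref{eq:N}, and by one with costs \eqref{eq:L}.
\end{enumerate}
\end{theorem}

Since $\uv_i$ and $\gv_i$ are continuous, it follows that the closure of the set of entropic predictions is generically
\[
\{(p,v):p\text{ is a BCE and }\uv_i(p)\le v_i\le\gv_i(p)\text{ for all }i\}.
\]

The theorem combines two propositions. Let $A_i^*$ be the set of $i$'s actions that have positive probability in some BCE, and let $A^*=\prod_iA_i^*$. A BCE is \textbf{strict} if each played action $a_i$ is the only best response to $p_{a_i}$. Call it \textbf{full} if it is strict and its support is $A^*\times\Theta$.

\begin{proposition}\label{pro:dichotomy}
For generic $u$, either a full BCE exists, or $\Theta$ is a singleton and the BCE is unique.
\end{proposition}

DR observe that there are open sets of games with no strict BCE, such as those near Matching Pennies. Proposition~\ref{pro:dichotomy} shows that this can happen only in the absence of payoff uncertainty.

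\begin{proposition}\label{pro:fixed}
In any finite game, every full BCE is induced by an unrestricted technology with costs \eqref{eq:N}, and by one with costs \eqref{eq:L}.
\end{proposition}

The idea is to let $z_i$ be a recommendation that is cheap to learn, and to make everything else expensive. Players then follow recommendations with small errors. A fixed-point argument chooses the distribution of recommendations so as to offset those errors exactly.

\section{Conclusion}

DR's characterization depends neither on finiteness nor on unusual costs. Suitably stated, it holds in general games, and it is almost unchanged under posterior separability. In generic finite games it is unchanged, up to closure, when costs are concave functions of mutual information.

Two questions remain. I have not determined the exact set of values under linear entropy costs, although Proposition~\ref{pro:half} shows that it can be much smaller than DR's interval. And the results on particular functional forms are proved only for finite games.

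\appendix
\section*{Appendix}

\section{Preliminary results}

Every space is equipped with a countable algebra $\{B_n\}_{n\geq1}$ that generates its Borel sets. For a finite signed measure $d$ and a probability measure $\nu$, put
\[
Q(d)=\sum_n2^{-n}d(B_n)^2,\qquad H(\nu)=\sum_n2^{-n}\nu(B_n)\big(1-\nu(B_n)\big).
\]
The quadratic form $Q$ is positive definite, and $H(\nu)=0$ exactly when $\nu$ is a point mass. If $\nu$ is a random probability measure with mean $\bar\nu$, then
\begin{equation}\label{eq:H}
\E H(\nu)=H(\bar\nu)-\E Q(\nu-\bar\nu).
\end{equation}

\subsection{Garblings and matchings}

\begin{lemma}\label{lem:garble}
Let $x'$ be a garbling of the signal $x$ of $\xi$, and let $\xi'$ be the resulting experiment. Given $x'$, the mean of $\mu_x$ is $\mu_{x'}$. Moreover, $\xi'\succsim\xi$ if and only if $\mu_x=\mu_{x'}$ almost surely.
\end{lemma}

\begin{proof}
The first claim is the tower property. It gives $\E Q(\mu_x)=\E Q(\mu_{x'})+\E Q(\mu_x-\mu_{x'})$. If $\xi'\succsim\xi$, the same identity with the roles reversed gives $\E Q(\mu_{x'})\ge\E Q(\mu_x)$, so $\mu_x=\mu_{x'}$ almost surely. Conversely, if $\mu_x=\mu_{x'}$ almost surely, then $\omega$ and $x$ are independent given $x'$. The conditional law of $x$ given $x'$ therefore garbles $\xi'$ into $\xi$.
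\end{proof}

The next lemma is a form of Kellerer's (1984) duality theorem. I include a proof because I need it for analytic sets.

\begin{lemma}\label{lem:kellerer}
Let $X=[0,1]$, let $P\in\Delta(X)$, and let $B\subseteq X^2$ be analytic. Either $B\subseteq(N\times X)\cup(X\times N)$ for some Borel $P$-null set $N$, or some nonzero measure $\gamma$ concentrated on $B$ has marginals satisfying $\gamma_1+\gamma_2\le P$.
\end{lemma}

\begin{proof}
Say that a Borel $f:X\to[0,1]$ \emph{covers} $D\subseteq X^2$ if $f(x)+f(x')\ge1$ on $D$. Let $\capa(D)$ be the infimum of $\int f\,dP$ over covers of $D$. This set function is monotone, and I claim it is a capacity.

Suppose $D_n\uparrow D$, and let $f_n$ cover $D_n$ with $\int f_n\,dP\le\capa(D_n)+1/n$. By weak compactness in $L^2(P)$ and Mazur's lemma, some convex combinations $\tilde f_n$ of $f_n,f_{n+1},\dots$ converge almost everywhere. Then $\limsup_n\tilde f_n$ covers $D$, so $\capa(D)=\lim_n\capa(D_n)$. Next, let $f$ cover a compact set. Choose a lower semicontinuous $f'>f$ with integral as close as desired to that of $f$. Then $\min\{f',1\}$ covers the open superset $\{f'(x)+f'(x')>1\}$. This proves the claim. By Choquet's theorem (Kechris, 1995, Section~30), the capacity of the analytic set $B$ is the supremum of the capacities of its compact subsets.

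If $\capa(B)=0$, take covers with $\sum_n\int f_n\,dP<\infty$, and let $N=\{x:f_n(x)\not\to0\}$. This gives the first alternative. Otherwise some compact $D\subseteq B$ has $\capa(D)=e>0$. Every continuous $f\geq0$ satisfies
\[
e\min_{(x,x')\in D}\,[f(x)+f(x')]\le\int f\,dP,
\]
because dividing $f$ by this minimum, when it is positive, and truncating at $1$ yields a cover of $D$. By the minimax theorem, a single $\gamma'\in\Delta(D)$ satisfies $e\int[f(x)+f(x')]\,d\gamma'\le\int f\,dP$ for all such $f$. Take $\gamma=e\gamma'$.
\end{proof}

\subsection{Single-agent lemmas}

Consider one agent with prior $\rho$ and a Borel payoff $w(b,\omega)\in[-\infty,0]$. Let
\[
V(\mu)=\sup_b\int w(b,\omega)\,d\mu,\qquad W(\xi)=\E V(\mu_x),
\]
and define $\Gamma$ and ``apart'' from $V$ as in the text. A supremum of Borel functions over a standard Borel space is upper semianalytic, hence universally measurable, and admits universally measurable $\epsilon$-optimal selectors (Bertsekas and Shreve, 1978, Propositions~7.47 and~7.50). Such a selector agrees almost surely with a Borel one. Hence $W(\xi)$ is the supremum of gross payoffs over action plans. As a supremum of integrals, $V$ satisfies Jensen's inequality for random measures.

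\begin{lemma}\label{lem:necessity}
Suppose $\xi$ maximizes $W-C$ over a flexible set, $C$ is monotone, and $W(\xi)$ is finite. Then there is a Borel set $X_0$ of signals, of probability one, such that $\mu_x$ and $\mu_{x'}$ are apart whenever $x,x'\in X_0$ and $\mu_x\ne\mu_{x'}$.
\end{lemma}

\begin{proof}
Let $P$ be the law of the signal. Choose a Borel set $X_1$ of probability one on which $V(\mu_x)$ is finite and Borel. The set
\[
B=\big\{(x,x')\in X_1^2:\ \mu_x\ne\mu_{x'},\ \ 2V(\tfrac12\mu_x+\tfrac12\mu_{x'})\ge V(\mu_x)+V(\mu_{x'})\big\}
\]
is analytic. Under the first alternative of Lemma~\ref{lem:kellerer}, take $X_0=X_1\setminus N$.

Suppose the second alternative holds. Define a joint law for $x$ and a new signal $\tilde x\in X\sqcup X^2$ as the sum of three measures: the image of $P-\gamma_1-\gamma_2$ under $x\mapsto(x,x)$, and the images of $\gamma$ under $e\mapsto(e_1,e)$ and $e\mapsto(e_2,e)$. The marginal law of $x$ is $P$, so this defines a garbling $\tilde\xi$ of $\xi$. When $\tilde x$ is a pair $e$, the signal $x$ is $e_1$ or $e_2$ with equal probability, and the posterior is $\frac12\mu_{e_1}+\frac12\mu_{e_2}$. By the definition of $B$, $W(\tilde\xi)\ge W(\xi)$. By Lemma~\ref{lem:garble}, $\xi\succ\tilde\xi$. So $\tilde\xi$ is feasible and strictly cheaper, which contradicts optimality.
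\end{proof}

\begin{lemma}\label{lem:cost}
Let $\psi:\Omega\to S$ be Borel with law $\nu_0$. Let $(\mu_s)_{s\in S}$ be a conditional law of $\omega$ given $\psi$, with $\mu_s(\psi=s)=1$ for all $s$. Suppose that $\ell(s):=V(\mu_s)$ is finite, Borel and $\nu_0$-integrable, and that $\mu_s$ and $\mu_{s'}$ are apart for all $s\ne s'$. Put $\bar V=\int\ell\,d\nu_0$. Let $v\in\R$ satisfy one of the following:
\begin{enumerate}[(1)]
\item $V(\rho)<v<\bar V$, or $V(\rho)=v=\bar V$;
\item $v=V(\rho)$, and $\rho$ is apart from every $\mu_s$.
\end{enumerate}
Then there is a universally measurable $c\ge V$ such that $c(\rho)=v$, $c(\mu_s)=V(\mu_s)$ for all $s$, and $C(\xi)=\E c(\mu_x)-c(\rho)$ is a finite monotone cost on the set of all experiments.
\end{lemma}

\begin{proof}
For $\nu\in\Delta(S)$, let $\mu_\nu=\int\mu_s\,d\nu$ and $L(\nu)=\int\ell\,d\nu$. Define the regret $r(s,b)=\ell(s)-\int w(b,\omega)\,d\mu_s\ge0$ and the loss from pooling
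\[
R(\nu)=\inf_b\int r(s,b)\,d\nu\in[0,\infty].
\]
Then $V(\mu_\nu)=L(\nu)-R(\nu)$, and $\E R(\nu)\le R(\E\nu)$ for random $\nu$. Since $r(s,b)+r(s',b)\ge\Gamma(\mu_s,\mu_{s'})$ for every $b$,
\begin{equation}\label{eq:R}
R(\nu)\ge\frac12\iint\Gamma(\mu_s,\mu_{s'})\,d\nu(s)\,d\nu(s').
\end{equation}
So $R(\nu)>0$ unless $\nu$ is a point mass.

Call a universally measurable function $G$ on $\Delta(S)$ \emph{admissible} if:
\begin{itemize}
\item $V(\mu_\nu)\le G(\nu)\le L(\nu)$ for all $\nu$, and $G\ge L-M$ for some constant $M$;
\item $\E G(\nu)>G(\bar\nu)$ for every nondegenerate random $\nu$ whose mean $\bar\nu$ has $L(\bar\nu)>-\infty$.
\end{itemize}
Steps 1 and 2 construct an admissible $G$ with $G(\nu_0)=v$, and Step 3 extends it to $\Delta(\Omega)$.

\emph{Step 1: case (1).} Let $\Phi(x,y)=xy/(x+y)$ on $\R^2_+$, with $\Phi(0,0)=0$. This function is continuous, concave and nondecreasing, and $\Phi(x,y)\le x$. For $x>0$, it increases strictly from $0$ toward $x$ as $y$ runs over $[0,\infty)$. For constants $M,k>0$, put
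\[
g(\nu)=\Phi\big(\min\{R(\nu),M\},\,kH(\nu)\big),\qquad G=L-g.
\]
The bounds on $G$ follow from $0\le g\le\min\{R,M\}$. If $\nu$ is nondegenerate, then $\bar\nu$ is not a point mass, so $R(\bar\nu)>0$. Also $\E H(\nu)<H(\bar\nu)$ by \eqref{eq:H}. Therefore
\[
\E g(\nu)\le\Phi\big(\min\{R(\bar\nu),M\},\,k\,\E H(\nu)\big)<g(\bar\nu),
\]
and $G$ is admissible.

If $V(\rho)=\bar V$, then $G(\nu_0)=v$ automatically. Otherwise $0<\bar V-v<R(\nu_0)$, so $H(\nu_0)>0$. Take $M>\bar V-v$, and then choose $k$ so that $g(\nu_0)=\bar V-v$.

\emph{Step 2: case (2).} Add a point $*$ to $S$, with $\mu_*=\rho$ and $\ell(*)=V(\rho)$. The proof of admissibility in Step 1 used only that the posteriors are pairwise apart. With $M=k=1$, it therefore yields an admissible $\hat G$ on $\Delta(S\cup\{*\})$. For $\nu\in\Delta(S)$, let
\[
\tau(\nu)=\max\{t\geq0:t\nu_0\le\nu\}=\inf\{\nu(B_n)/\nu_0(B_n):\nu_0(B_n)>0\}.
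\]
This is a Borel function with values in $[0,1]$. Define
\[
\nu^t=\nu-t\nu_0+t\delta_*,\qquad G(\nu)=\min_{0\le t\le\tau(\nu)}\hat G(\nu^t).
\]
Note that $\mu_{\nu^t}=\mu_\nu$ and $L(\nu^t)=L(\nu)-t(\bar V-V(\rho))$. If $L(\nu)=-\infty$, then $\hat G(\nu^t)=-\infty$ for all $t$. Otherwise $R(\nu^t)=L(\nu^t)-V(\mu_\nu)$ is affine in $t$ or identically infinite, and $H(\nu^t)$ is a polynomial in $t$. Hence $\hat G(\nu^t)$ is continuous in $t$, and the minimum is attained. Minimizing over rational multiples of $\tau(\nu)$ shows that $G$ and the least minimizer $t(\nu)$ are universally measurable.

The required bounds on $G$ follow from those on $\hat G$. In particular $V(\rho)\le G(\nu_0)\le\hat G(\delta_*)=V(\rho)$, so $G(\nu_0)=v$. Now let $\nu$ be nondegenerate with $L(\bar\nu)>-\infty$. Then $\nu^{t(\nu)}$ is nondegenerate, because it determines $\nu$. Its mean is $\bar\nu^{\,\bar t}$, where $\bar t=\E t(\nu)\le\tau(\bar\nu)$. Thus
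\[
\E G(\nu)=\E\hat G(\nu^{t(\nu)})>\hat G(\bar\nu^{\,\bar t})\ge G(\bar\nu),
\]
and $G$ is admissible.

\emph{Step 3: extension.} For $\mu\in\Delta(\Omega)$, let $\nu$ be the law of $\psi$ under $\mu$, and set
\begin{equation}\label{eq:c}
c(\mu)=\max\{V(\mu),G(\nu)\}+\frac{Q(\mu-\mu_\nu)}{1+H(\nu)}.
\end{equation}
Then $V\le c\le1$, and $c(\mu_\nu)=G(\nu)$ for every $\nu$. In particular $c(\mu_s)=\ell(s)$ and $c(\rho)=v$.

I claim that $\E c(\mu)>c(\bar\mu)$ for every nondegenerate random $\mu$ with mean $\bar\mu$ and $L(\bar\nu)>-\infty$. The first term of \eqref{eq:c} is integrable and satisfies the weak inequality. For the second term, write $d=\mu-\mu_\nu$, $\bar d=\E d=\bar\mu-\mu_{\bar\nu}$, and $y=1+H(\nu)$. Then
\[
\E\Big[\frac{Q(d)}y\Big]=\frac{Q(\bar d)}{\E y}+\E\Big[y\,Q\Big(\frac dy-\frac{\bar d}{\E y}\Big)\Big]\ge\frac{Q(\bar d)}{1+H(\bar\nu)}.
\]
If this inequality is strict, the claim holds. If not, then $d=y\bar d/\E y$ almost surely, and by \eqref{eq:H} either $\nu$ is degenerate or $\bar d=0$. A degenerate $\nu$ would make $y$, $d$ and hence $\mu$ degenerate. So $\nu$ is nondegenerate and $d=0$ almost surely. In that case $c(\mu)=G(\nu)$ and $c(\bar\mu)=G(\bar\nu)$, and the claim follows from admissibility.

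Under any experiment, the expectation of $L(\nu)$ at the posterior equals $\bar V$. So $L(\nu)$ is almost surely finite, $c(\mu_x)$ is integrable, and $C$ is finite. Apply the claim conditionally on a garbled signal. By Lemma~\ref{lem:garble}, a garbling never raises $C$, and lowers it strictly if it is strictly less informative. Since uninformative experiments cost zero, $C\geq 0$.
\end{proof}

When $\Omega$, $S$ and the action set are finite and $w$ is real-valued, $V$, $R$, $H$ and $\tau$ are continuous. The function $c$ is then continuous (by the maximum theorem in Step 2) and strictly convex (by Step 3).

\section{Proof of Theorem \ref{thm:general}}

Subtracting $m_i(y_i)$ from $u_i$ shifts $v_i$, $\uv_i(p)$, $\gv_i(p)$ and all of $i$'s deviation payoffs by the same constant, and leaves $\Gamma_i$ unchanged. So assume $u_i\le0$.

Given the other players' strategies, let $\K(\cdot\mid\omega)$ be the law of $y_i$ given $\omega$. Player $i$ faces the single-agent problem with $w(b,\omega)=\int u_i(b,y_i)\,\K(dy_i\mid\omega)$. A posterior $\mu$ induces the belief $\mu\K$ about $y_i$, and $V(\mu)=V_i(\mu\K)$. In particular, two posteriors are apart if and only if the induced beliefs are, and $V(\rho)=\uv_i(p)$ when the outcome is $p$.

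\subsection{Necessity}

Fix an equilibrium and a player $i$. Her experiment $\xi$ maximizes $W-C_i$, we have $W(\xi)=\gv_i(p)$, and her action is almost surely optimal at $\mu_x$. Let $X_0$ be given by Lemma~\ref{lem:necessity}.

Draw $a_i$, and then two conditionally independent copies $x,x'$ of the signal given $a_i$. Almost surely both lie in $X_0$, and $a_i$ is optimal at both posteriors. These posteriors are not apart, so they are equal. Thus $\mu_x$ is almost surely a function of $a_i$. It follows that
\[
p_{a_i}=\E[\mu_x\K\mid a_i]=\mu_x\K\quad\text{almost surely}.
\]
So $p$ is a BCE. Moreover, each $a_i$ in some Borel set of probability one has $p_{a_i}=\mu_x\K$ for some $x\in X_0$. If two such actions have different beliefs, the corresponding posteriors differ, and so are apart. This proves (i).

Since ignorance is free and costs are nonnegative, $\uv_i(p)\le v_i\le\gv_i(p)$. If $v_i=\gv_i(p)$, then $C_i(\xi)=0$. By monotonicity $\xi$ is then uninformative, so $\gv_i(p)=\uv_i(p)$. This proves (ii).

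Finally, suppose the technology is posterior separable and $v_i=\uv_i(p)$. Let $\xi'$ report the signal of $\xi$ with probability $1/2$, and a new null signal otherwise. Then
\[
W(\xi')-C_i(\xi')=\tfrac12v_i+\tfrac12\uv_i(p)=v_i,
\]
so Lemma~\ref{lem:necessity} applies to $\xi'$. The null signal is an atom, so it belongs to every set of probability one, and its posterior is $\rho$. Hence almost every $\mu_x\ne\rho$ is apart from $\rho$. As $p_{a_i}=\mu_x\K$ and $p_{-i}=\rho\K$, this proves (iii).

\subsection{Sufficiency}\label{sec:suff}

Assume first that (i)--(iii) hold.

\emph{Step 1: beliefs as signals.} Under $p$, define the random variable $s_i=p_{a_i}$, and let $\sigma_i(\cdot\mid s_i)$ be the conditional law of $a_i$ given $s_i$. The law of $y_i$ given $a_i$ is $s_i$. Hence the law of $y_i$ given $s_i$ is also $s_i$, and $a_i$ is independent of $y_i$ given $s_i$. Since $s_{-i}$ is a function of $y_i$, the law of $a_i$ given $(s,a_{-i},\theta)$ is $\sigma_i(\cdot\mid s_i)$. By the chain rule, given $(s,\theta)$ the actions are independent with laws $\sigma_i(\cdot\mid s_i)$.

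Consequently, if a profile of signals $x$ is such that $(x,\theta)$ has the law of $(s,\theta)$, then the plans $\sigma_i$ generate $p$. Moreover, signal $x_i$ induces the belief $x_i$ about $y_i$, and the plan $\sigma_i$ is almost surely optimal, because $p$ is a BCE.

\emph{Step 2: the state space.} Let $J=\{i:v_i=\uv_i(p)<\gv_i(p)\}$. For $i\in J$, define the event $E_i=\{s_i\ne p_{-i}\}$, and let $q_i$ be the probability of its complement. We have $q_i<1$ because $\uv_i(p)<\gv_i(p)$. The law of $y_i$ given $E_i^c$ is $p_{-i}$ whenever $q_i>0$. So $E_i$ is independent of $y_i$, and hence of $(s_{-i},\theta)$. For $i\notin J$, put $q_i=0$.

Let $Z$ be the space of belief profiles, and let $\rho$ be the law of $(s,\theta)$ conditional on $\bigcap_{j\in J}E_j$, an event of probability $\prod_{j\in J}(1-q_j)$. In a finite game, keep only the finitely many beliefs that occur. Player $i$'s experiment $\xi_i$ reports $x_i=z_i$ with probability $1-q_i$. With probability $q_i$ the report is \emph{erased}, and $x_i=p_{-i}$.

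Then $(x,\theta)$ has the law of $(s,\theta)$. To check this, take $J'\subseteq J$ and an event $F\subseteq\bigcap_{j\in J\setminus J'}E_j$ determined by $\theta$ and $(s_j)_{j\notin J'}$. Applying independence to one player of $J'$ at a time gives
\[
p\Big(F\cap\bigcap_{j\in J'}E_j^c\Big)=p(F)\prod_{j\in J'}q_j=\rho(F)\prod_{j\in J\setminus J'}(1-q_j)\prod_{j\in J'}q_j.
\]
The right side is the probability that exactly the reports in $J'$ are erased and the remaining variables satisfy $F$. In particular, the marginal of $\rho$ on $\Theta$ is $\pi$.

\emph{Step 3: costs.} Fix $i$. Let $\nu_0$ be the law of $z_i$, and $\mu_s$ the law of $\omega$ given $z_i=s$. An unerased report $s$ yields the posterior $\mu_s$, and an erased report yields $\rho$. The measure $\nu_0$ is absolutely continuous with respect to the law of $s_i$. The analytic set $\{p_{a_i}:a_i\in A_i^0\}$ has probability one, and so contains a Borel set of probability one. We can therefore choose a Borel set $S$ with $\nu_0(S)=1$ such that:
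\begin{itemize}
\item for $s\in S$, we have $\mu_s(z_i=s)=1$ and $\mu_s\K=s$;
\item for $s\in S$, the plan $\sigma_i(\cdot\mid s)$ is optimal at $s$ and has a finite payoff;
\item distinct elements of $S$ are apart and, if $i\in J$, each is apart from $p_{-i}$.
\end{itemize}
Let $\psi=z_i$ when $z_i\in S$, and let $\psi$ be a fixed element of $S$ otherwise. The function $\ell(s)=\int U_i(a_i,s)\,\sigma_i(da_i\mid s)$ is Borel and $\nu_0$-integrable.

Apply Lemma~\ref{lem:cost} with $v=v_i$. If $i\notin J$, then $\bar V=\gv_i(p)$ and case (1) holds. If $i\in J$, case (2) holds. Under the resulting cost, any strategy pays at most
\[
\E[V(\mu_x)-c(\mu_x)]+c(\rho)\le v_i.
\]
The strategy $(\xi_i,\sigma_i)$ attains this bound, since $c=V$ at every $\mu_s$, and also at $\rho$ when $i\in J$. This proves (b).

\emph{Step 4: part (a).} Assume only (i) and (ii). For each $i\in J$, replace $v_i$ by some $v_i'\in(\uv_i(p),\gv_i(p))$, and apply (b). Then add the fee $v_i'-v_i$ to the cost of every informative experiment of player $i$. Costs remain monotone. Informative experiments now pay at most $v_i$, and $\xi_i$ pays exactly $v_i$. Ignorance pays at most $\uv_i(p)=v_i$. So the strategies remain an equilibrium, and its value is $v$. \qed

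\section{Proofs of the results in Section \ref{sec:entropy}}

In an equilibrium, let $\chi_i(a_i\mid\omega)$ be the probability that $i$ takes $a_i$ given $\omega$. Viewed as an experiment whose signal is obeyed, $\chi_i$ is a garbling of $i$'s experiment and has the same gross payoff. It is therefore feasible and optimal, and has the same cost.

\subsection{Proof of Theorem \ref{thm:entropy}}

\emph{Necessity.} By Theorem~\ref{thm:general}, it remains to show that the outcome of an entropic technology is rectangular. Suppose that $p(a_i)>0$, but $\chi_i(a_i\mid\omega)=0$ on a set of probability $e>0$. With probability $\epsilon$, replace the signal of $\chi_i$ by an independent draw from its marginal law. The gross payoff falls by $O(\epsilon)$, and the marginal law of the signal does not change.

The function $\eta(t)=-t\log t$ is concave and nonnegative on $[0,1]$, so $\eta((1-\epsilon)t+\epsilon t')\ge(1-\epsilon)\eta(t)$. Using this bound term by term, except for action $a_i$ in the states where it has probability zero, we find that mutual information falls by at least
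\[
e\,\eta(\epsilon p(a_i))-\epsilon\log|A_i|.
\]
The ratio of this quantity to $\epsilon$ tends to infinity as $\epsilon\to0$. By concavity of $h_i$, each unit of the fall saves at least $h_i(\MI(\chi_i)+1)-h_i(\MI(\chi_i))>0$. The deviation is thus profitable for small $\epsilon$, a contradiction.

So $\chi_i(a_i\mid\omega)>0$ almost surely for every played action. Since actions are independent given $\omega$ and $\pi$ has full support, $p$ is rectangular.

\emph{Sufficiency in (a).} Let $p$ be a rectangular separated BCE. Define $s_i$ and $\sigma_i$ as in Step 1 of Section~\ref{sec:suff}. Let $S_i$ be the finite support of $s_i$, and put $Z=\prod_iS_i$. The law of $(s,\theta)$ is strictly positive on $Z\times\Theta$.

Let $\xi_i$ report $z_i$ with probability $1-\epsilon$, and a uniform element of $S_i$ otherwise. The linear map that takes the law of $(z,\theta)$ to the law of $(x,\theta)$ preserves the marginal on $\Theta$, and tends to the identity as $\epsilon\to0$. For small $\epsilon>0$, there is therefore a strictly positive prior $\rho$, with marginal $\pi$, under which $(x,\theta)$ has the law of $(s,\theta)$. Let $\mathcal E_i$ be the set of garblings of $\xi_i$.

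Fix $i$. If $S_i$ is a singleton, then $\xi_i$ is uninformative, $\uv_i(p)=\gv_i(p)$, and any $h_i$ will do. So suppose $|S_i|\ge2$. The posteriors $\mu_s$, for $s\in S_i$, have full support and are pairwise apart. Hence
\[
\Gamma_0=\min_{s\ne s'}\Gamma(\mu_s,\mu_{s'})\quad\text{and}\quad D_0=\max_{s,s'}\KL(\mu_s\|\mu_{s'})
\]
are positive and finite. Given a garbling $\xi'$, let $\nu$ be the conditional law of $x_i$ given the garbled signal. By the argument for \eqref{eq:R}, and by convexity of $\KL$ in its second argument,
\begin{align*}
W(\xi_i)-W(\xi')&=\E R(\nu)\ge\tfrac12\Gamma_0\,\E\Big[1-\sum_s\nu(s)^2\Big],\\
\MI(\xi_i)-\MI(\xi')&=\E\sum_s\nu(s)\KL(\mu_s\|\mu_\nu)\le D_0\,\E\Big[1-\sum_s\nu(s)^2\Big].
\end{align*}
So $(\xi_i,\sigma_i)$ is optimal under the cost $\kappa\MI$ with $\kappa=\Gamma_0/(2D_0)$.

\emph{Sufficiency in (b).} Keep the same experiments. Since $|S_i|\geq2$, we have $\uv_i(p)<\gv_i(p)$ and $t^*:=\MI(\xi_i)>0$. For $t\in[0,t^*]$, define
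\[
\varphi(t)=\sup\{W(\xi')-\uv_i(p):\xi'\in\mathcal E_i,\ \MI(\xi')\le t\}.
\]
This function is nondecreasing, and $\varphi(t^*)=\gv_i(p)-\uv_i(p)$. It is concave, because both $W$ and $\MI$ are linear when one randomizes between two garblings and discloses which was used. Since $V$ is Lipschitz, Pinsker's inequality gives $0\le\varphi(t)=O(\sqrt t)$. So $\varphi(0)=0$ and $\varphi$ is continuous. The previous step gives $\varphi(t)\le\varphi(t^*)-\kappa(t^*-t)$, and by concavity all slopes of $\varphi$ are at least $\kappa$. Extend $\varphi$ beyond $t^*$ with slope $\kappa$.

Let $\omega_i=(\gv_i(p)-v_i)/(\gv_i(p)-\uv_i(p))$, a weight in $(0,1]$, and put $h_i=\omega_i\varphi$. This function is continuous, concave and strictly increasing. A feasible experiment with mutual information $t\le t^*$ pays at most
\[
\uv_i(p)+(1-\omega_i)\varphi(t)\le\uv_i(p)+(1-\omega_i)\varphi(t^*)=v_i,
\]
and $\xi_i$ attains this bound. \qed

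\subsection{Proof of Proposition \ref{pro:half}}

Let the two actions be $a_i$ and $b_i$, let the cost be $\kappa\MI$, and put $d(\omega)=\chi_i(a_i\mid\omega)-\chi_i(b_i\mid\omega)$. Since the actions are equally likely,
\[
\MI(\chi_i)=\E\sum_{k\ge1}\frac{d(\omega)^{2k}}{2k(2k-1)}.
\]
Keep the signal with probability $t\in(0,1)$, and otherwise replace it by a fair draw between the two actions. This replaces $d$ by $td$, so mutual information becomes at most $t^2\MI(\chi_i)$. The gross payoff from obeying falls by $(1-t)(\gv_i(p)-\uv_i(p))$. Optimality requires
\[
(1-t)(\gv_i(p)-\uv_i(p))\ge(1-t^2)\,\kappa\MI(\chi_i).
\]
Dividing by $1-t$ and letting $t\to1$ gives $\kappa\MI(\chi_i)\le\frac12(\gv_i(p)-\uv_i(p))$. \qed

\section{Proofs of the results in Section \ref{sec:generic}}

\subsection{Proof of Proposition \ref{pro:dichotomy}}

I use standard facts on semialgebraic sets (Bochnak, Coste and Roy, 1998). Projections preserve semialgebraicity and do not raise dimension, and closure preserves dimension. The boundary of a semialgebraic set, and any semialgebraic null set, has less than full dimension. It thus suffices to exclude finitely many lower-dimensional semialgebraic sets of payoffs.

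\emph{Step 1: duality.} Let $\mathcal C$ be the cone of $q\in\R_+^{A\times\Theta}$ that satisfy the obedience inequalities
\[
O_i(a_i,b_i;q):=\sum_{y_i}\big[u_i(a_i,y_i)-u_i(b_i,y_i)\big]\,q(a_i,y_i)\ge0\qquad(a_i\neq b_i).
\]
A small positive multiple of any $q\in\mathcal C$ can be completed to a BCE, by adding in each state a multiple of a Nash equilibrium of that state's game. So $A_i^*$ is the set of actions that have positive mass under some $q\in\mathcal C$. For weights $\alpha=(\alpha_i(a_i,b_i))_{i,\,a_i\ne b_i}$, define
\[
D_\alpha u(a,\theta)=\sum_i\sum_{b_i\ne a_i}\alpha_i(a_i,b_i)\big[u_i(b_i,a_{-i},\theta)-u_i(a,\theta)\big].
\]
For every $q$,
\begin{equation}\label{eq:dual}
\langle q,D_\alpha u\rangle=-\sum_{i,\,a_i\ne b_i}\alpha_i(a_i,b_i)\,O_i(a_i,b_i;q).
\end{equation}
Suppose $\alpha\ge0$ and $D_\alpha u\ge0$. By \eqref{eq:dual}, every $q\in\mathcal C$ vanishes wherever $D_\alpha u>0$, and has $O_i=0$ wherever $\alpha_i>0$.

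Tucker's (1956) theorem states that for every skew-symmetric matrix $T$ there is $x\geq0$ with $Tx\ge0$ and $x+Tx>0$. Apply it to the map $(\alpha,q)\mapsto(O(q),D_\alpha u)$, which is skew-symmetric by \eqref{eq:dual}. This gives $\alpha\ge0$ and $q^*\in\mathcal C$ such that
\begin{equation}\label{eq:tucker}
D_\alpha u\ge0,\qquad q^*+D_\alpha u>0,\qquad\alpha+O(q^*)>0,
\end{equation}
coordinate by coordinate. Regard $\alpha_i$ as the jump rates of a Markov chain on $A_i$. Each recurrent class $B_i$ has a stationary law $\sigma_{B_i}$ with full support on $B_i$.

\emph{Step 2: recurrent actions.} Choose one class per player, and let $B=\prod_iB_i$. By stationarity, $D_\alpha u(\cdot,\theta)$ has mean zero under $\prod_i\sigma_{B_i}$. Being nonnegative, it vanishes on $B\times\Theta$. By \eqref{eq:tucker}, $q^*>0$ there, so recurrent actions belong to $A_i^*$.

Now average the identity $D_\alpha u=0$ over $a_{-i}$ drawn from $\sigma_{B_{-i}}=\prod_{j\ne i}\sigma_{B_j}$. The terms of the players $j\neq i$ vanish by stationarity. So $u_i(\cdot,\sigma_{B_{-i}},\theta)$ is harmonic for an irreducible chain on $B_i$, and therefore
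\begin{equation}\label{eq:indiff}
u_i(\cdot,\sigma_{B_{-i}},\theta)\text{ is constant on }B_i,\quad\text{for all }i,\ B\text{ and }\theta.
\end{equation}

\emph{Step 3: transient actions.} Let $T_i(a_i)$ be the expected time to reach a recurrent class from $a_i$. Then $\sum_{b_i}\alpha_i(a_i,b_i)[T_i(b_i)-T_i(a_i)]$ equals $-1$ if $a_i$ is transient, and $0$ otherwise. For $u_i^\epsilon=u_i-\epsilon T_i(a_i)$ with $\epsilon>0$, we get
\[
D_\alpha u^\epsilon(a,\theta)=D_\alpha u(a,\theta)+\epsilon\,\#\{i:a_i\text{ is transient}\}.
\]
By Step 1, no BCE of $u^\epsilon$ uses a transient action. So if a transient $a_i$ belongs to $A_i^*$, then $u$ lies on the boundary of the semialgebraic set of payoffs for which $a_i\in A_i^*$. Exclude these boundaries. Then $A_i^*$ is exactly the set of recurrent actions.

\emph{Step 4: counting dimensions.} Let $k_i$ be the number of $i$'s recurrent classes, and let $e_i=\sum_{B_i}(|B_i|-1)$. There are finitely many possible configurations of classes. For each, the stationary laws range within a set of dimension $\sum_ie_i$. Given those laws, \eqref{eq:indiff} imposes
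\[
|\Theta|\sum_ie_i\prod_{j\ne i}k_j
\]
linear equations on $u$. These are independent, because different triples $(i,B,\theta)$ involve disjoint payoff entries. If there are more equations than parameters, $u$ lies in a lower-dimensional semialgebraic set, which I exclude. Then $e_i>0$ implies that $|\Theta|=1$ and $k_j=1$ for all $j\ne i$.

Also exclude payoffs for which a player is indifferent between two actions at some $y_i$. By \eqref{eq:indiff}, it is then impossible that exactly one player has $e_i>0$. Two cases remain.

In the first case, $e_i=0$ for all $i$. Every $a_i\in A_i^*$ is then absorbing, so \eqref{eq:tucker} gives $O_i(a_i,b_i;q^*)>0$ for all $b_i\ne a_i$. By Step 2, the support of $q^*$ is $A^*\times\Theta$. Completing a multiple of $q^*$ to a BCE yields a full BCE.

In the second case, $|\Theta|=1$ and each $A_i^*$ is a single class.

\emph{Step 5: uniqueness in the second case.} Fix the sets $B_i=A_i^*$, and the set $E$ of positive rates within them. Let $\Lambda$ be the open orthant of strictly positive weights on $E$, and put
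\[
\mathcal W=\{(u,\alpha):\alpha\in\Lambda,\ D_\alpha u=0\text{ on }B\}.
\]
For $\alpha\in\Lambda$, the product chain on $B$ is irreducible. Call its stationary law $\sigma(\alpha)$. The range of the linear map $u\mapsto D_\alpha u|_B$ is exactly the set of functions with mean zero under $\sigma(\alpha)$. One inclusion is stationarity. For the other, take all the $u_i$ equal, so that $D_\alpha$ acts as the generator of the product chain.

The map therefore has constant rank, and $\mathcal W$ is a smooth semialgebraic manifold. By Sard's theorem, the critical values of the projection $(u,\alpha)\mapsto u$ form a semialgebraic null set. Exclude this set for each of the finitely many pairs $(B,E)$.

Since $u$ is a regular value, for each $u'$ there are signed weights $\alpha'$ on $E$ with $D_\alpha u'+D_{\alpha'}u=0$ on $B$. Any BCE $q$ is supported on $B$ and, by Step 1, has $O_i=0$ on $E$. By \eqref{eq:dual}, $\langle q,D_{\alpha'}u\rangle=0$. Hence $\langle q,D_\alpha u'\rangle=0$ for all $u'$. So $q$ annihilates every function with mean zero under $\sigma(\alpha)$, and $q=\sigma(\alpha)$. \qed

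\subsection{Proof of Proposition \ref{pro:fixed}}

Let $p$ be a full BCE, let $Z=A^*$, and let $n=|I|$. By monotonicity of costs, it suffices to consider rules $\chi_i:\Omega\to\Delta(A_i)$ whose signal is obeyed.

Write either cost as $\kappa F_1+\lambda F_2$. Both terms are nonnegative and convex in $\chi_i$. Under \eqref{eq:N} they are jointly continuous in $\chi_i$ and the full-support prior $\rho$. Under \eqref{eq:L} they are lower semicontinuous in $\chi_i$ and do not depend on $\rho$. In both cases, the set of optimal rules is nonempty and convex, and has a closed graph in $(\rho,\chi_{-i})$. Also, $F_2=0$ exactly when $\chi_i$ depends on $z_i$ alone.

For $\epsilon>0$, define the compact convex sets
\begin{align*}
\mathcal N&=\{\rho\in\R^{\Omega}:\rho\text{ has marginal }\pi\text{ on }\Theta,\ \|\rho-p\|_1\le2n\epsilon\},\\
\mathcal X_i&=\{\chi_i:\chi_i(z_i\mid\omega)\ge1-\epsilon\text{ for all }\omega\}.
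\end{align*}
Since $p$ is full, we can fix $\epsilon$ so small that two things hold. Every $\rho\in\mathcal N$ is strictly positive. And for all $\rho\in\mathcal N$ and $\chi_{-i}\in\mathcal X_{-i}$, the action $z_i$ is the unique best response conditional on $z_i$.

I claim that for some $\kappa,\lambda>0$, all optimal rules lie in $\mathcal X_i$ whenever $\rho\in\mathcal N$ and $\chi_{-i}\in\mathcal X_{-i}$. If not, there are a player $i$ and sequences $\kappa_k\to0$, $\lambda_k\to\infty$ and $(\rho^k,\chi^k)\to(\rho,\chi)$, with $\chi_i^k\notin\mathcal X_i$ optimal against $(\rho^k,\chi_{-i}^k)$. Compare $\chi_i^k$ with the rule that plays $z_i$ with probability $1-\delta$ and a uniform action otherwise. That rule has $F_2=0$ and bounded $F_1$.

The comparison shows that $\lambda_kF_2(\chi_i^k)$ is bounded, so the limit $\chi_i$ depends on $z_i$ alone. It also shows, on letting $k\to\infty$ and then $\delta\to0$, that the gross payoff of $\chi_i$ is at least that of always playing $z_i$. So $\chi_i$ always plays $z_i$. But then $\chi_i^k\in\mathcal X_i$ for large $k$, a contradiction. Fix $\kappa$ and $\lambda$ as in the claim.

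Choose maps $f_i:A_i\to A_i^*$ that are the identity on $A_i^*$. Let $o(\rho,\chi)$ be the law of $((f_i(a_i))_{i},\theta)$ under $(\rho,\chi)$. For $\chi\in\prod_i\mathcal X_i$, the profile $a$ differs from $z$ with probability at most $n\epsilon$, so $\|o(\rho,\chi)-\rho\|_1\le2n\epsilon$. Hence
\[
(\rho,\chi)\ \mapsto\ \{p+\rho-o(\rho,\chi)\}\times\prod_i\{\text{optimal rules against }(\rho,\chi_{-i})\}
\]
maps $\mathcal N\times\prod_i\mathcal X_i$ into itself. By Kakutani's theorem it has a fixed point. At that point $\chi$ is an equilibrium under the prior $\rho$, and $o(\rho,\chi)=p$. The outcome of this equilibrium is a BCE, so it uses only actions in $A^*$. It therefore equals $o(\rho,\chi)=p$. \qed

\subsection{Proof of Theorem \ref{thm:generic}}

Apply Proposition~\ref{pro:dichotomy}. Suppose a full BCE $p^*$ exists. Every $p$ in the relative interior of the BCE set is a convex combination of $p^*$ and another BCE, with positive weight on $p^*$. So $p$ is full, and hence rectangular and separated. Theorem~\ref{thm:entropy} gives (a), and Proposition~\ref{pro:fixed} gives (b).

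Otherwise $\Theta$ is a singleton and the BCE is unique, so it is a Nash equilibrium. A Nash equilibrium is rectangular. It is separated because all of a player's actions induce the same belief. Theorem~\ref{thm:entropy} gives (a), and (b) holds with $Z$ a singleton. \qed

\end{document}
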